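\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,tabularx,float}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\PureCircuit}{\textnormal{\textsc{PureCircuit}}}
\newcommand{\BallVI}[1]{\textnormal{\textsc{Ball}$_{#1}$\textsc{-VI}}}
\newcommand{\Nor}{\mathsf{NOR}}
\newcommand{\Purify}{\mathsf{PURIFY}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\vx}{\vec x}
\newcommand{\vy}{\vec y}
\newcommand{\vz}{\vec z}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
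\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Hardness for Affine Variational Inequalities\\ over $\ell_p$ Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shape of the feasible set can make a variational inequality (VI) hard even when its operator is affine. Anagnostides, Panageas, and Yan (2026) proved that approximating an affine VI over the $\ell_p$ ball is \PPAD-complete for every fixed rational $p\ge1$ other than $2$, and for $p=\infty$. Their reduction builds a two-layer kernel, uses it to approximate threshold functions on a grid, and controls errors through the uniform convexity of $\ell_p$. The two endpoints require separate reductions.

We give a short proof of the full theorem. No threshold function needs to be approximated: any bump that is flat at its peak and decays faster than $t^{-2}$ already simulates \PureCircuit{}, and four coordinates of the Euclidean projection onto the ball produce such a bump. A single reduction covers all exponents, including $p=1$ and $p=\infty$. The same observation shortens their hardness proof for quadratic VIs over the Euclidean ball.
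\end{abstract}

\section{Introduction}

\emph{Variational inequalities (VIs)} express equilibria of games, stationary points of constrained programs, and solutions of complementarity problems in a common form~\citep{FP03}. For a nonempty compact convex set $\X\subset\R^d$ and a continuous operator $F:\X\to\R^d$, the goal is to find $\vz\in\X$ with
\begin{equation}
 \inner{\vz'-\vz}{F(\vz)}\le0\quad\text{for all }\vz'\in\X. \tag{VI}
\end{equation}
Brouwer's theorem guarantees a solution, so the natural measure of difficulty is the class \PPAD{}~\citep{Pap94}.

Affine operators already give \PPAD-hard problems on the simplex~\citep{CDT09} and on the cube~\citep{Rub15,BCCF24}. Recently, \citet{APY26} showed that the same is true on every non-Euclidean $\ell_p$ ball, while the Euclidean ball admits a polynomial-time algorithm. The reason for this dichotomy is easy to state: the optimality condition on the sphere, for a fixed multiplier, is linear only when $p=2$. Their proof of hardness, however, passes through a quantitative approximation theorem and a long sequence of estimates. We therefore ask:

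\begin{center}
\emph{How little must one know about the $\ell_p$ ball to simulate a circuit on it?}
\end{center}

\subsection{Our results}

Let $B_p^d$ be the unit $\ell_p$ ball in $\R^d$. We study the search problem introduced by \citet{APY26}.

\medskip\noindent\BallVI{p}
\begin{itemize}
 \item \emph{Input:} A rational $\epsilon\in(0,1)$ and an operator $F:B_p^d\to\R^d$ that is $1$-Lipschitz in the Euclidean norm. The operator is given by a well-behaved arithmetic circuit~\citep{FGHS23}, and so can be evaluated in polynomial time.
 \item \emph{Output:} A point $\vz\in B_p^d$ such that $\inner{\vz'-\vz}{F(\vz)}\le\epsilon$ for all $\vz'\in B_p^d$.
\end{itemize}

Our contribution is a new proof of their main theorem.

\begin{theorem}[Abridged version of Theorem~\ref{thm:main}]
Restricted to affine operators, \BallVI{p} is \PPAD-complete at inverse-polynomial accuracy for each fixed rational $p\ge1$ with $p\ne2$, and at constant accuracy for $p=\infty$.
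\end{theorem}

The hardness proof uses the \PPAD-hardness of \PureCircuit{}~\citep{DFHM24}, which is also the starting point of the original proof, and otherwise only Lagrange multipliers and one-variable calculus. Table~\ref{tab:comparison} compares the two arguments. As a by-product, Section~\ref{sec:quadratic} recovers the hardness of quadratic VIs over the Euclidean ball.

\begin{table}[H]
\centering\small
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:comparison}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\linewidth}{l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X}
\toprule
\textbf{Step} & \textbf{\citet{APY26}} & \textbf{This paper}\\
\midrule
Gates & Uniform approximation of thresholds by kernel sums on a grid & One bump\\
Coordinates per node & Six per grid point, in two layers & Four, in one layer\\
Approximate solutions & Uniform convexity of $\ell_p$, separately for $p<2$ and $p>2$ & The projection inequality\\
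Changes in the multiplier & Explicit estimates on all of $\R$ & Continuity on a compact set\\
$p=1$ and $p=\infty$ & Two further reductions, from two further hardness theorems & The same reduction\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Technical overview}

We keep three ideas from \citet{APY26}. An operator $F(\vz)=h(\vz)-\vz$ with $h$ affine forces $z_i\approx\sigma_\lambda(h_i(\vz))$, where $\sigma_\lambda$ is a scalar map depending on a common multiplier $\lambda$. Finite differences of $\sigma_\lambda$ are bounded whatever $\lambda$ is. Finally, an anchor that uses up most of the norm keeps $\lambda$ near $1$. The savings come from the following three changes.

\paragraph{Why thresholds are unnecessary.}
Both gates of \PureCircuit{} can be written in terms of the test ``is $s$ zero?''. Suppose that bits are stored with error $a$, and that the test is performed by $g(Ks)$, where $g(t)=1+O(t^2)$ near $0$ and $K$ is a large gain. An input of size $O(a)$ gives an output error $O(K^2a^2)$, which is below $a$ if $a$ is a small multiple of $K^{-2}$. An input of size at least $1/2$ then gives an error below $a$ too, provided $g(t)=o(t^{-2})$ at infinity. The shape of $g$ in between is almost irrelevant, and $g$ may even change sign.

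\paragraph{A bump from four coordinates.}
A symmetric difference quotient of $\sigma_1$ is even, and hence flat at $0$, but in general it approaches its limit too slowly. We subtract two such quotients with different step sizes. As in Richardson extrapolation, their leading terms cancel. What remains is of the order of the third derivative, which is $o(t^{-2})$.

\paragraph{Projections in place of support points.}
The original proof compares an approximate solution $\vz$ with the maximizer of $\inner{\cdot}{F(\vz)}$ over the ball, which requires curvature. We compare it with the Euclidean projection of $h(\vz)$. This works on every convex set, and in particular on the polytopes $B_1^d$ and $B_\infty^d$.

\subsection{Further related work}

\paragraph{Projections and proximal maps.}
Rewriting a VI as a fixed point of a projected step, and bounding the residual by a gap function, are standard~\citep{FP03}. The map $\sigma_\lambda$ is a proximal operator, and the identity that lets us treat $p<2$ and $p>2$ together is an instance of the decomposition of \citet{Mor65}. \citet{CP20} and \citet{WK20} relate fixed points of networks with proximal activations to VIs and monotone inclusions, with convergence rather than hardness as their aim.

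\paragraph{Membership in \PPAD.}
\citet{KS24} place VIs over convex sets given by separation oracles in \PPAD. For $\ell_p$ balls, Appendix~\ref{app:membership} gives the usual projection argument, along the lines of \citet[Appendix~B]{APY26}. We claim no novelty for that part.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\clip(t)=\max\{-1,\min\{1,t\}\}$. The $\ell_p$ ball of radius $R$ is $B_p^d(R)$, and $\Pi_\X$ is the Euclidean projection onto $\X$. The gap of $\vz\in\X$ is
\[
 \Gap_\X(\vz;F)=\max_{\vz'\in\X}\inner{\vz'-\vz}{F(\vz)}.
\]

\subsection{PureCircuit}

An instance of \PureCircuit{} consists of nodes $[n]$ and gates, each on three distinct nodes, such that every node is an output of exactly one gate. A solution gives each node a value in $\{0,1,\bot\}$ subject to the following rules, in which $0$ and $1$ are called \emph{pure}.
\begin{itemize}
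 \item $w=\Nor(u,v)$: if $u$ and $v$ are both $0$, then $w$ is $1$; if either is $1$, then $w$ is $0$.
 \item $(v,w)=\Purify(u)$: at least one of $v,w$ is pure; if $u$ is pure, then both equal $u$.
\end{itemize}

\begin{theorem}[\citealp{DFHM24}]\label{thm:pc}
\PureCircuit{} is \PPAD-complete.
\end{theorem}

As usual, we may assume that each node is read by at most one gate. Indeed, attach a binary tree of $\Purify$ gates to a node that is read several times, and give each reader its own leaf. A pure value is copied to all leaves, so a solution of the new instance restricts to a solution of the old one.

\subsection{Bump functions}

\begin{definition}
A \emph{bump} is a function $g:\R\to[-\frac14,\frac54]$ such that $g(t)=o(t^{-2})$ as $|t|\to\infty$ and, for some integer $C\ge1$, we have $|g(t)-1|\le Ct^2$ for all $t$.
\end{definition}

Given node values $\vx\in\R^n$, we assign to each node $v$ an input $s_v$ and an output $\hat x_v$, both affine in $\vx$:
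\[
\begin{array}{lll}
 w=\Nor(u,v): & s_w=x_u+x_v, & \hat x_w=x_w;\\[3pt]
 (v,w)=\Purify(u):\quad & s_v=1-x_u, & \hat x_v=x_v,\\
 & s_w=x_u, & \hat x_w=1-x_w.
\end{array}
\]
The next lemma says that it is enough to enforce $\hat x_v\approx g(Ks_v)$.

\begin{lemma}\label{lem:rounding}
For every bump $g$ there are an integer $K\ge1$ and a rational $a\in(0,\frac18]$, depending only on $g$, with the following property. If $\vx\in\R^n$ satisfies
\begin{equation}\label{eq:goal}
 |\hat x_v-g(Ks_v)|\le a/2\quad\text{for all }v\in[n],
\end{equation}
then assigning $v$ the value $0$ if $|x_v|\le a$, the value $1$ if $|x_v-1|\le a$, and $\bot$ otherwise solves the \PureCircuit{} instance.
\end{lemma}

\begin{proof}
Choose $K$ so that $t^2|g(t)|\le1/(64C)$ for $|t|\ge K/2$, and let $a=1/(8CK^2)$. Then $|g(Ks)|\le a/2$ for $|s|\ge\frac12$, and $|g(Ks)-1|\le4CK^2a^2=a/2$ for $|s|\le2a$. By \eqref{eq:goal},
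\[
 |s_v|\le2a\ \Longrightarrow\ |\hat x_v-1|\le a,
 \qquad\qquad
 |s_v|\ge\tfrac12\ \Longrightarrow\ |\hat x_v|\le a.
\]
Also, every $x_v$ is at least $-\frac38$, since both $g$ and $1-g$ are at least $-\frac14$. We check the two gates.
\begin{itemize}
 \item Let $w=\Nor(u,v)$. If both inputs are $0$, then $|s_w|\le2a$, so $w$ is $1$. If one input is $1$, then $s_w\ge\frac78-\frac38=\frac12$, so $w$ is $0$.
 \item Let $(v,w)=\Purify(u)$. Since $s_v+s_w=1$, one of $s_v,s_w$ is at least $\frac12$, and that node is pure. If $u$ is $0$, then $s_v\ge\frac12$ and $|s_w|\le a$, so $v$ and $w$ are $0$. If $u$ is $1$, then $|s_v|\le a$ and $s_w\ge\frac12$, so $v$ and $w$ are $1$.\qedhere
\end{itemize}
\end{proof}

\section{Geometry of an \texorpdfstring{$\ell_p$}{lp} ball}

We need two standard facts about projections. The first turns a small gap into an approximate fixed point.

\begin{lemma}\label{lem:residual}
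Let $F(\vz)=h(\vz)-\vz$. If $\Gap_\X(\vz;F)\le\delta^2$, then $\vy=\Pi_\X(h(\vz))$ satisfies $\norm{\vy-\vz}_2\le\delta$.
\end{lemma}

\begin{proof}
The projection inequality $\inner{\vz-\vy}{h(\vz)-\vy}\le0$ rearranges to $\norm{\vy-\vz}_2^2\le\inner{\vy-\vz}{F(\vz)}$.
\end{proof}

The second describes the projection one coordinate at a time. For $1\le p<\infty$ and $\lambda\ge0$, let
\[
 \sigma_\lambda(t)=\argmin_{u\in\R}\Bigl\{\tfrac12(u-t)^2+\tfrac\lambda p|u|^p\Bigr\}.
\]

\begin{lemma}\label{lem:prox}
Let $1\le p<\infty$ and $R>0$.
\begin{enumerate}[label=(\roman*)]
 \item The map $\sigma_\lambda$ is odd, nondecreasing, and $1$-Lipschitz, and $\sigma_\lambda(t)$ is continuous in $(\lambda,t)$. If $u=\sigma_\lambda(t)>0$, then $u+\lambda u^{p-1}=t$.
 \item If $\vy$ is the projection of $\vec t$ onto $B_p^d(R)$, there is $\lambda\ge0$ such that $y_i=\sigma_\lambda(t_i)$ for all $i$, and either $\lambda=0$ or $\norm{\vy}_p=R$.
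\end{enumerate}
\end{lemma}

\begin{proof}
The minimizer $u$ is unique, and is characterized by $t-u$ being a subgradient of $\frac\lambda p|\cdot|^p$ at $u$. This gives oddness and the equation. Subgradients are monotone, so two such pairs satisfy $(t-t')(u-u')\ge(u-u')^2$; hence $\sigma_\lambda$ is nondecreasing and $1$-Lipschitz. Joint continuity holds because $|u|\le|t|$ and a limit of minimizers is a minimizer. For (ii), let $\lambda$ be a Lagrange multiplier for minimizing $\frac12\norm{\vy-\vec t}_2^2$ under the strictly feasible convex constraint $\frac1p\norm{\vy}_p^p\le\frac1pR^p$. Then $\vy$ minimizes the Lagrangian, which splits over the coordinates, and complementary slackness gives the last claim.
\end{proof}

For $p=\infty$ we set $\sigma_\lambda=\clip$ for every $\lambda$. The projection onto $B_\infty^d$ is then also given by $y_i=\sigma_\lambda(t_i)$.

\section{Affine VIs over a non-Euclidean ball}

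We now prove the main theorem, with the explicit exponent $3$ in place of the constant $c_p$ of the original statement.

\begin{theorem}[{\citealp[Theorem~4.1]{APY26}}]\label{thm:main}
The following hold even for $1$-Lipschitz affine operators $F(\vz)=\mat A\vz+\vec b$ whose coefficients are rationals in $[-1,1]$.
\begin{enumerate}[label=(\roman*)]
 \item For each fixed rational $p\in[1,\infty)\setminus\{2\}$, \BallVI{p} is \PPAD-complete for $\epsilon=d^{-3}$.
 \item \BallVI{\infty} is \PPAD-complete for some constant $\epsilon>0$.
\end{enumerate}
\end{theorem}

Fix $p$ as in (i) or (ii). Constants in this section depend only on $p$, and are built into the reduction.

\subsection{A bump from finite differences}

For parameters $L$ and $\gamma$, define
\begin{equation}\label{eq:g}
 g_\lambda(t)=\gamma\left(\frac{\sigma_\lambda(t+2)-\sigma_\lambda(t-2)}{2}-\frac{\sigma_\lambda(t+L)-\sigma_\lambda(t-L)}{L}\right).
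\end{equation}
The following lemma is the only step that uses $p\ne2$.

\begin{lemma}\label{lem:bump}
There are an integer $L\ge10$ and a rational $\gamma$ with $|\gamma|\le\frac54$ for which $g_1$ is a bump.
\end{lemma}

\begin{proof}
Let $\rho(t)=\sigma_1(t)$ if $p>2$, and $\rho(t)=t-\sigma_1(t)$ if $p<2$. Replacing $\sigma_1$ by $\rho$ in \eqref{eq:g} changes at most the sign. For $p\in\{1,\infty\}$ we have $\rho=\clip$. For the other exponents, $\rho$ is odd, and on $[0,\infty)$ it is the inverse of
\[
 f(u)=u+u^k,\qquad k=\max\Bigl\{p-1,\frac1{p-1}\Bigr\}>1.
\]
Indeed, $t=\sigma_1(t)+\sigma_1(t)^{p-1}$ for $t\ge0$, and $\rho(t)$ is the first summand if $p>2$ and the second if $p<2$. In all cases $\rho$ is nondecreasing, concave on $[0,\infty)$, and smooth on $(1,\infty)$, with $\rho(2)=1$. Moreover, $\rho'''(t)=o(t^{-2})$ as $t\to\infty$. This is clear for $\clip$, and otherwise we put $t=f(u)$ and compute
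\[
 t^2\rho'''(t)=f(u)^2\,\frac{3f''(u)^2-f'(u)f'''(u)}{f'(u)^5}
 =O\Bigl(u^{2k}\cdot\frac{u^{2k-4}}{u^{5k-5}}\Bigr)=O(u^{1-k}).
\]

For fixed $r\ge2$, the function $D_r(t)=(\rho(t+r)-\rho(t-r))/r$ has three properties.
\begin{enumerate}[label=(\alph*)]
 \item $0\le D_r(t)\le D_r(0)=2\rho(r)/r$. Indeed, $\rho'$ is nonnegative, even, and nonincreasing in $|t|$, so its integral over $[t-r,t+r]$ is largest at $t=0$.
 \item $D_r$ is even and smooth near $0$, so $D_r(t)=D_r(0)+O(t^2)$.
 \item $D_r(t)=2\rho'(t)+o(t^{-2})$ as $|t|\to\infty$, by Taylor's theorem and the bound on $\rho'''$.
\end{enumerate}
Note that $D_2(0)=1$. Pick an integer $L\ge10$ for which $\theta=D_L(0)$ is rational and at most $\frac15$: take $L=10$ for $\clip$, and otherwise $L=f(u)$ for a large integer $u$ such that $u^k$ is an integer. With $\gamma=\pm1/(1-\theta)$ of the appropriate sign,
\[
 g_1=\frac{D_2-D_L}{1-\theta}.
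\]
By (a), the values of $g_1$ lie in $[-\frac{\theta}{1-\theta},\frac1{1-\theta}]\subseteq[-\frac14,\frac54]$. By (b) and boundedness, $|g_1(t)-1|\le Ct^2$ for some $C$ and all $t$. By (c), $g_1(t)=o(t^{-2})$.
\end{proof}

Fix these $L$ and $\gamma$, and let $K$ and $a$ be given by Lemma~\ref{lem:rounding} for $g=g_1$. We write \eqref{eq:g} as $g_\lambda(t)=\sum_{j=1}^4\omega_j\sigma_\lambda(t+\tau_j)$, with shifts $\vec\tau=(2,-2,L,-L)$ and weights $\vec\omega=\gamma\,(\frac12,-\frac12,-\frac1L,\frac1L)$. Since $\sigma_\lambda$ is nondecreasing and $1$-Lipschitz, both fractions in \eqref{eq:g} lie in $[0,2]$. Thus
\begin{equation}\label{eq:bounds}
 \norm{\vec\omega}_1\le2,\qquad\text{and}\qquad |g_\lambda(t)|\le\tfrac52\quad\text{for all }\lambda\ge0,\ t\in\R.
\end{equation}

\subsection{The affine VI construction}

The vector $\vz$ has four coordinates $z_{v,1},\dots,z_{v,4}$ for each node $v$, and $M$ \emph{anchor} coordinates, so $d=4n+M$. The domain is $\X=B_p^d(R)$. For $p=\infty$ we take $M=0$ and $R=1$. For $p<\infty$, the positive integers $M$ and $R$ are chosen below and satisfy $R^p=M$.

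We read the node values from $\vz$ by setting
\[
 \hat x_v=\sum_{j=1}^4\omega_jz_{v,j}.
\]
This determines each $x_v$, and hence each $s_v$, as an affine function of $\vz$. The operator is $F(\vz)=h(\vz)-\vz$, where
\[
 h_{v,j}(\vz)=Ks_v+\tau_j,\qquad\text{and}\qquad h_i(\vz)=2\ \text{ for each anchor }i.
\]
Put $\delta=a/8$ and $\Lambda=8K+L$.

\begin{lemma}\label{lem:sound}
There is an integer constant $C_0$ such that, if $p=\infty$ or $M\ge C_0n$, then every $\vz\in\X$ with $\Gap_\X(\vz;F)\le\delta^2$ satisfies \eqref{eq:goal} with $g=g_1$.
\end{lemma}

\begin{proof}
Let $\vy=\Pi_\X(h(\vz))$, and let $\lambda$ be its multiplier. Then $y_{v,j}=\sigma_\lambda(Ks_v+\tau_j)$, so Lemma~\ref{lem:residual} and \eqref{eq:bounds} give
\begin{equation}\label{eq:close}
 |\hat x_v-g_\lambda(Ks_v)|=\Bigl|\sum_{j}\omega_j(z_{v,j}-y_{v,j})\Bigr|\le2\delta=a/4 .
\end{equation}
If $p=\infty$, then $g_\lambda=g_1$ and we are done.

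Let $p<\infty$. By \eqref{eq:bounds} and \eqref{eq:close}, all nodes have $|\hat x_v|\le3$. Hence $|x_v|\le4$, $|s_v|\le8$, and $|y_{v,j}|\le|Ks_v+\tau_j|\le\Lambda$. All anchor coordinates of $\vy$ equal $u=\sigma_\lambda(2)\ge0$. Since $Mu^p\le R^p=M$, we have $u\le1$, which excludes $\lambda=0$ because $\sigma_0(2)=2$. Therefore $\norm{\vy}_p^p=M$, and
\[
 1\ \ge\ u^p\ \ge\ 1-\frac{4n\Lambda^p}{M}\ \ge\ 1-\frac{4\Lambda^p}{C_0}.
\]
A large $C_0$ thus makes $u$, and with it $\lambda=(2-u)/u^{p-1}$, as close to $1$ as we wish, uniformly in the instance and in $\vz$. As $g_\lambda(t)$ is uniformly continuous on the compact set $\{0\le\lambda\le2,\ |t|\le8K\}$, we can fix $C_0$ so that $|g_\lambda(Ks_v)-g_1(Ks_v)|\le a/4$. Together with \eqref{eq:close}, this gives \eqref{eq:goal}.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
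Membership is Theorem~\ref{thm:membership}. For hardness, it remains to normalize the operator $F(\vz)=\mat A\vz+\vec b$ constructed above.

Each $s_v$ involves at most two nodes, so the absolute row sums of $\mat A$ are at most $4K+1$. Each node is read by at most one gate, so each coordinate occurs in at most eight components of $h$, with coefficients of size at most $K$. The absolute column sums are therefore at most $8K+1$. The spectral norm is at most the geometric mean of these two bounds, so $F$ is $\Lambda$-Lipschitz. Also $\norm{\vec b}_\infty\le2K+L\le\Lambda$. Consequently $\tilde F(\vz)=F(R\vz)/(\Lambda R)$ is $1$-Lipschitz, has rational coefficients in $[-1,1]$, and satisfies
\[
 \Gap_{B_p^d}(\vz;\tilde F)=\frac{\Gap_\X(R\vz;F)}{\Lambda R^2}.
\]
Let $\epsilon_0=\delta^2/(\Lambda R^2)$. For $p=\infty$ this is a constant. For finite $p=\alpha/\beta$, with $\alpha,\beta$ positive integers, take
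\[
 N=\max\{C_0n,\lceil\Lambda/\delta^2\rceil\},\qquad M=N^\alpha,\qquad R=N^\beta .
\]
Then $R^p=M\ge C_0n$ and $\Lambda/\delta^2\le R\le d$, so $\epsilon_0\ge d^{-3}$. In both cases the instance is built in polynomial time. By Lemmas~\ref{lem:sound} and~\ref{lem:rounding}, every point of $B_p^d$ with gap at most $\epsilon_0$ for $\tilde F$ decodes in polynomial time to a solution of \PureCircuit{}. Theorem~\ref{thm:pc} finishes the proof.
\end{proof}

\section{Quadratic VIs over the Euclidean ball}\label{sec:quadratic}

Lemma~\ref{lem:rounding} also removes the grid from the second hardness proof of \citet{APY26}. We keep their skew-symmetric selector equations, but need two selectors per node instead of $8n+1$.

\begin{theorem}[{\citealp[Theorem~6.5]{APY26}}]
For some constant $c>0$, \BallVI{2} with quadratic operators is \PPAD-complete for $\epsilon=d^{-c}$.
\end{theorem}

\begin{proof}
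Membership is again Theorem~\ref{thm:membership}. Take $K$ and $a$ from Lemma~\ref{lem:rounding} for the bump
\[
 g(t)=\frac1{(1+t^2)(1+4t^2)}=\frac13\Bigl(\frac4{1+4t^2}-\frac1{1+t^2}\Bigr).
\]
Let $d=4n$ and $R=2n$. The vector $\vz\in B_2^d(R)$ has a block $\vz_{v,j}=(\alpha_{v,j},\beta_{v,j})$ for each $v\in[n]$ and $j\in\{1,2\}$. Set $\hat x_v=(4\alpha_{v,2}-\alpha_{v,1})/3$ and $t_{v,j}=jKs_v$, and define the quadratic operator
\[
 F_{v,j}(\vz)=\begin{pmatrix}1\\0\end{pmatrix}-\mat S_{v,j}\,\vz_{v,j},
 \qquad
 \mat S_{v,j}=\begin{pmatrix}1&-t_{v,j}\\ t_{v,j}&1\end{pmatrix}.
\]
Given $\vz$, let $\vy_{v,j}=(1,-t_{v,j})/(1+t_{v,j}^2)$. These blocks have norm at most $1$, so $\vy\in B_2^d(R)$. Since $F_{v,j}(\vz)=\mat S_{v,j}(\vy_{v,j}-\vz_{v,j})$ and the symmetric part of $\mat S_{v,j}$ is the identity, $\inner{\vy-\vz}{F(\vz)}=\norm{\vy-\vz}_2^2$. A gap of at most $(a/4)^2$ therefore gives $|\hat x_v-g(Ks_v)|\le\frac53\cdot\frac a4$, which implies \eqref{eq:goal}.

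Each component of $F$ involves $O(1)$ coordinates with bounded coefficients, and each coordinate occurs in $O(1)$ components. So $F$ is $C_1R$-Lipschitz on $B_2^d(R)$ for an integer constant $C_1$. The operator $F(R\vz)/(C_1R^2)$ is then $1$-Lipschitz on $B_2^d$, and accuracy $a^2/(16C_1R^3)=\Omega(d^{-3})$ suffices.
\end{proof}

\section{Conclusions}

Both hardness theorems of \citet{APY26} follow once a single bump can be evaluated at each node. On a non-Euclidean ball the projection supplies the bump, and on the Euclidean ball the quadratic terms do. For finite $p$ our reduction, like theirs, loses accuracy when the ball is rescaled, so it does not answer their question about constant accuracy.

\begin{thebibliography}{99}\small

\bibitem[Anagnostides et~al.(2026)]{APY26}
I.~Anagnostides, I.~Panageas, and J.~Yan. On the role of geometry in solving variational inequalities. arXiv:2611.04151, 2026.

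\bibitem[Bernasconi et~al.(2024)]{BCCF24}
M.~Bernasconi, M.~Castiglioni, A.~Celli, and G.~Farina. On the role of constraints in the complexity of min-max optimization. arXiv preprint, 2024.

\bibitem[Chen et~al.(2009)]{CDT09}
X.~Chen, X.~Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. \emph{Journal of the ACM}, 56(3), 2009.

\bibitem[Chen et~al.(2017)]{CPY17}
X.~Chen, D.~Paparas, and M.~Yannakakis. The complexity of non-monotone markets. \emph{Journal of the ACM}, 64(3), 2017. arXiv:1211.4918.

\bibitem[Combettes and Pesquet(2020)]{CP20}
P.~L. Combettes and J.-C. Pesquet. Deep neural network structures solving variational inequalities. \emph{Set-Valued and Variational Analysis}, 28, 2020. arXiv:1808.07526.

\bibitem[Deligkas et~al.(2024)]{DFHM24}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 71(5), 2024. arXiv:2209.15149.

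\bibitem[Etessami and Yannakakis(2010)]{EY10}
K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM Journal on Computing}, 39(6):2531--2597, 2010.

\bibitem[Facchinei and Pang(2003)]{FP03}
F.~Facchinei and J.-S. Pang. \emph{Finite-Dimensional Variational Inequalities and Complementarity Problems}. Springer, 2003.

\bibitem[Fearnley et~al.(2023)]{FGHS23}
J.~Fearnley, P.~W. Goldberg, A.~Hollender, and R.~Savani. The complexity of gradient descent: CLS $=$ PPAD $\cap$ PLS. \emph{Journal of the ACM}, 70(1), 2023.

\bibitem[Gr\"otschel et~al.(1993)]{GLS93}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, second edition, 1993.

\bibitem[Kapron and Samieefar(2024)]{KS24}
B.~M. Kapron and K.~Samieefar. The computational complexity of variational inequalities and applications in game theory. arXiv:2411.04392, 2024.

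\bibitem[Moreau(1965)]{Mor65}
J.-J. Moreau. Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bulletin de la Soci\'et\'e Math\'ematique de France}, 93:273--299, 1965.

\bibitem[Papadimitriou(1994)]{Pap94}
C.~H. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. \emph{Journal of Computer and System Sciences}, 48(3):498--532, 1994.

\bibitem[Rubinstein(2015)]{Rub15}
A.~Rubinstein. Inapproximability of Nash equilibrium. In \emph{STOC}, 2015.

\bibitem[Winston and Kolter(2020)]{WK20}
E.~Winston and J.~Z. Kolter. Monotone operator equilibrium networks. In \emph{NeurIPS}, 2020. arXiv:2006.08591.

\end{thebibliography}

\appendix
\section{Membership in \texorpdfstring{\PPAD}{PPAD}}\label{app:membership}

We use two general results, in which accuracies $\eta>0$ are given in binary.
\begin{itemize}
 \item \emph{Fixed points} (\citealp[Theorem~14 of the arXiv version]{CPY17}, extending \citealp{EY10}). Consider a family of maps $H:[-1,1]^d\to[-1,1]^d$ with a common Lipschitz constant, whose values at rational points can be approximated within $\eta$ in polynomial time. Then finding a rational $\vz$ with $\norm{H(\vz)-\vz}_2\le\eta$ is in \PPAD.
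 \item \emph{Convex minimization} \citep[Theorem~4.3.13]{GLS93}. Let $\X$ be a convex body with known inner and outer balls and a weak membership oracle, and let $f:\R^d\to\R$ be convex with an evaluation oracle. In oracle-polynomial time one can find a rational $\vec w$ within distance $\eta$ of $\X$ such that $f(\vec w)\le f(\vec u)+\eta$ whenever the $\eta$-neighborhood of $\vec u$ lies in $\X$.
\end{itemize}

\begin{theorem}\label{thm:membership}
\BallVI{p} is in \PPAD{} for each fixed rational $p\ge1$ and for $p=\infty$.
\end{theorem}

\begin{proof}
Let $\X=B_p^d$ and $\Pi=\Pi_\X$. We first approximate $\Pi(\vec t)$ for rational $\vec t$. The set $\X$ lies between the Euclidean balls of radii $1/d$ and $d$, and $\norm{\cdot}_p$ can be approximated in polynomial time. Apply convex minimization to $f(\vec u)=\norm{\vec u-\vec t}_2^2$ with $\eta<1/d$, and compare with $\vec u=(1-d\eta)\Pi(\vec t)$. The rational point $\vec w'=\vec w/(1+d\eta)$ lies in $\X$, and
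\[
 \norm{\vec w'-\Pi(\vec t)}_2^2\le f(\vec w')-f(\Pi(\vec t))\le\eta\cdot\operatorname{poly}(d,\norm{\vec t}_2).
\]
So projections can be approximated by rational points of $\X$ in polynomial time.

It follows that the $2$-Lipschitz map $H(\vz)=\Pi\bigl(\Pi(\vz)+F(\Pi(\vz))\bigr)$ on $[-1,1]^d$ can be approximated in polynomial time. Put $G=3d+\norm{F(\vec 0)}_1$, which is at least the Euclidean diameter of $\X$ plus $\max_\X\norm{F}_2$, and now let $\eta=\epsilon/(2G)$. Finding $\vz$ with $\norm{H(\vz)-\vz}_2\le\eta$ is in \PPAD.

Given such a $\vz$, let $\vx=\Pi(\vz)$ and $\vy=H(\vz)=\Pi(\vx+F(\vx))$. Since $\Pi$ is nonexpansive and fixes $\vy$, we have $\norm{\vy-\vx}_2\le\eta$. For all $\vec u\in\X$, the projection inequality at $\vy$ gives
\[
 \inner{\vec u-\vx}{F(\vx)}\le\inner{\vec u-\vy}{\vy-\vx}+\inner{\vy-\vx}{F(\vx)}\le G\eta .
\]
The left-hand side is a $G$-Lipschitz function of $\vx\in\X$. Hence a rational point of $\X$ within distance $\eta$ of $\Pi(\vz)$, which we can compute, has gap at most $2G\eta=\epsilon$.
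\end{proof}

\end{document}
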